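# The nucleolus of network bargaining games beyond the constrained case

Claude

*Autonomous unpublished manuscript*

## Abstract

Bateni, Hajiaghayi, Immorlica and Mahini showed that the nucleolus of a bipartite network bargaining game can be computed in polynomial time when every agent on one side signs at most one contract. We remove this hypothesis at the best possible exponential cost. Call an agent *large* if it may sign several contracts, and let $k$ be the size of the largest connected set of large agents; their setting has $k\le 1$. For arbitrary capacities and weights we compute the nucleolus in time $2^k\cdot\mathrm{poly}$. Under the Exponential Time Hypothesis, $2^{o(k)}\cdot\mathrm{poly}$ is impossible. For $k\le1$ we replace linear programming by a combinatorial algorithm using $O(n^3)$ operations, which also improves the $O(n^4)$ bounds for assignment games and for matching games with a nonempty core. Finally, we prove that the problem is $\mathrm{FP}^{\mathrm{NP}}$-complete already with capacities at most two on one side and three on the other. This determines the complexity for every pair of capacity bounds except $(2,2)$, which remains open.

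## 1 Introduction

A firm may hire many workers while each worker holds a single job. In other markets both parties keep several partners: a grower sells to several shops, and a shop buys from several growers. In either case the contracts create a surplus that must be shared. Among the divisions that no group can improve upon, the *nucleolus* singles out one by protecting the least satisfied groups first.

Bateni, Hajiaghayi, Immorlica and Mahini [2] proposed the nucleolus as the outcome of bargaining on a network. They proved that it can be computed in polynomial time in markets of the first kind, which they call *constrained* [2, Theorem 2.12]. We ask how far their theorem extends, and how fast its algorithm can be made.

**Our Results.** The difficulty lies in contracts between two agents who can both sign several contracts. If no such contract is possible, the nucleolus is the minimum-balancing potential of an explicit digraph, and one call to a classical graph algorithm finds it. In general we pay only for the number of connected groups of such agents. Neither the capacities nor the number of single-contract agents enters the exponent.

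A single reduction shows that these results are sharp in two senses. The exponential dependence cannot be avoided under the Exponential Time Hypothesis (ETH). Moreover, the bound of one contract in [2] cannot be raised to two unless $\mathrm P=\mathrm{NP}$, even if the other side is limited to three.

**Related work.** For unit capacities, Solymosi and Raghavan [18] compute the nucleolus of a bipartite game in $O(n^4)$ time. Biró, Kern and Paulusma [3] obtain the same bound for general graphs with a nonempty core; see [1] for a recent account. Könemann, Pashkovich and Toth [12] also handle an empty core, using the ellipsoid method.

The closest work on larger capacities is by Könemann, Toth and Zhou [13]. They prove NP-hardness for bipartite graphs with all capacities equal to three. They also give a polynomial algorithm when all capacities are at most two and only a constant number of agents on one side have capacity two. Our algorithm contains this case, and our hardness result lowers one side's capacity from three to two. Our reduction uses weights, whereas theirs does not. The idea of hiding a regular-subgraph problem behind complete bipartite gadgets comes from [4, 13].

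Ebert and Ellerbrock [5] study the separation problem for the nucleolus in terms of non-zero label sums, a formulation we use in Section 4. For capacities at most two, they show that it is equivalent to finding a shortest non-zero cycle in an undirected graph with conservative weights. The complexity of that problem is open [1].

## 2 Preliminaries

A *bargaining game* is a graph $G=(N,E)$ with $n$ agents and $m$ edges, positive rational weights $w_{ij}$, and positive integer capacities $c_i$. A set $F\subseteq E$ of contracts is *feasible* if $\deg_F(i)\le c_i$ for every $i$. An agent is *small* if $c_i=1$ and *large* otherwise. In a bipartite game the sides are $V_1$ and $V_2$.

### 2.1 Solution Concepts

The value $\nu(S)$ of a coalition $S\subseteq N$ is the largest weight of a feasible set of contracts within $S$. Its *excess* at an outcome $x$ is $\epsilon(S,x)=x(S)-\nu(S)$. The *core* consists of the outcomes with $x(N)=\nu(N)$ and no negative excess. Every bipartite game has a nonempty core [2].

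If $F$ is feasible within $S$, we call $x(S)-w(F)$ the *slack* of $(S,F)$. It exceeds $\epsilon(S,x)$ by the constant $\nu(S)-w(F)\ge0$. The pair $(S,F)$ is a *piece* if it is a connected graph. Splitting an optimal set of contracts into components gives two facts, which we use throughout.

* Every excess is a sum of slacks of disjoint pieces covering the coalition.
* If $M$ is an optimal set of contracts for $N$, then every component of $(N,M)$ has slack zero throughout the core, since these slacks are nonnegative and sum to zero.

### 2.2 A unique outcome

The *nucleolus* is the nonnegative outcome with $x(N)=\nu(N)$ whose vector of excesses, sorted in nondecreasing order, is lexicographically largest. It is unique, and it lies in the core when the core is nonempty [16].

We recognize it through the familiar notion of max-min fairness. Let $\mathcal F$ be a finite family of affine functions. A core point $x$ is *fair for* $\mathcal F$ if, whenever $y$ is in the core and $f\in\mathcal F$ satisfies $f(y)>f(x)$, some $g\in\mathcal F$ satisfies $g(y)<g(x)\le f(x)$.

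**Lemma 2.1.** *Suppose that, on the core, every member of $\mathcal F$ is an excess plus a nonnegative constant, and every excess is a sum of members of $\mathcal F$. Then a core point that is fair for $\mathcal F$ is the nucleolus.*

**Proof.** Let $x$ be fair and let $y\ne x$ be in the core. Suppose $\epsilon(S,y)>\epsilon(S,x)$. Some summand $f$ of $\epsilon(S,\cdot)$ has $f(y)>f(x)$, and $f(x)\le\epsilon(S,x)$ because all summands are nonnegative. Take $g$ as in the definition of fairness, and write $g=\epsilon(T,\cdot)+\gamma$ with $\gamma\ge0$. Then
$$\epsilon(T,y)<\epsilon(T,x)\le\epsilon(S,x).$$

Now consider only the coalitions whose excesses at $x$ and $y$ differ. By what we have shown, the smallest of all these excesses occurs at $y$ and not at $x$. The other coalitions contribute the same entries to both sorted vectors. Hence the vector of $x$ is lexicographically larger. □

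### 2.3 Results

A nonempty set of large agents is *linked* if some feasible set of contracts among its members connects it. Single large agents are linked. Here $\mathrm{poly}$ denotes a fixed polynomial in the binary length of the game. Section 4 proves our extension of [2, Theorem 2.12].

**Theorem 2.2.** *Given a bipartite bargaining game and a list $\mathcal T$ of sets of large agents that includes all linked sets, the nucleolus can be computed in time $(1+|\mathcal T|)\cdot\mathrm{poly}$. In particular, time $2^k\cdot\mathrm{poly}$ suffices, where $k$ is the size of the largest component of the graph induced by the large agents.*

Thus the problem is polynomial, for arbitrary capacities, when these components have size $O(\log n)$, and also when they are paths or cycles of any length. If all capacities are at most two and one side has only $h$ large agents, then linked sets have at most $2h+1$ members. This recovers the case solved in [13].

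The next theorem is proved in Section 3. It covers the constrained games of [2], and it allows large agents on both sides.

**Theorem 2.3.** *Suppose that no edge joins two large agents and that the core is nonempty; the graph need not be bipartite. Given an optimal set of contracts, the nucleolus can be computed with*
$$O(nm'+n^2\log n)\le O(n^3)$$
*arithmetic operations, where $m'=\min\{n^2,\ m\max_i c_i\}$. If the graph is bipartite, or if all capacities are one, this bound includes finding the contracts.*

Section 5 proves the lower bounds.

**Theorem 2.4.** *Consider bipartite games with capacities at most three on $V_1$ and at most two on $V_2$.*

1. *Computing the nucleolus is NP-hard, even with integer weights at most $24$ and degrees at most $8$.*
2. *Under ETH, it cannot be done in time $2^{o(n)}\cdot\mathrm{poly}$, and hence not in time $2^{o(k)}\cdot\mathrm{poly}$.*
3. *With arbitrary weights, it is $\mathrm{FP}^{\mathrm{NP}}$-complete under metric (one-query) reductions.*

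## 3 Finding the Nucleolus by Balancing

In this section no edge joins two large agents. We first express all excesses through functions of at most two payoffs, in the spirit of the pruning in [2, Section 5]. We then turn these functions into arc lengths.

### 3.1 Two payoffs suffice

Fix an optimal set of contracts $M$. For a large agent $i$, let $R_i$ be its set of partners in $M$; all of them are small. Since the components of $M$ have slack zero, every core point satisfies
$$
\begin{aligned}
x_j&=0&&\text{if $j$ is small and has no contract in $M$},\\
x_j+x_l&=w_{jl}&&\text{if $jl\in M$ and $j,l$ are small},\\
x_i&=\textstyle\sum_{j\in R_i}(w_{ij}-x_j)&&\text{if $i$ is large}.
\end{aligned}\tag{1}
$$
We regard the last line as defining the payoffs of the large agents. Let $\mathcal F$ consist of the following functions of the small agents' payoffs.

1. For each small $j$, the function $x_j$, and also $-x_j$ if $j$ has no contract in $M$.
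2. For each edge $jl$ between small agents, the function $x_j+x_l-w_{jl}$, and also its negative if $jl\in M$.
3. For each large $i$ and $j\in R_i$, the function $w_{ij}-x_j$.
4. For each large $i$ with $|R_i|<c_i$ and each neighbor $l\notin R_i$ of $i$, the function $x_l-w_{il}$.
5. For each large $i$ with $|R_i|=c_i$, each $j\in R_i$ and each neighbor $l\notin R_i$ of $i$, the function $(w_{ij}-x_j)+(x_l-w_{il})$.

The sets $R_i$ are disjoint, so $|\mathcal F|=O(n+m')$.

**Lemma 3.1.** *The family $\mathcal F$ satisfies the hypotheses of Lemma 2.1. An outcome is in the core if and only if it makes every member of $\mathcal F$ nonnegative.*

**Proof.** Assume (1). The negated functions in items 1 and 2 vanish, so they equal the excess of the empty coalition. The remaining functions in these items are slacks of single agents and single edges. Items 3, 4 and 5 are the slacks of the stars obtained from the star of $i$ in $M$ by dropping $j$, adding $l$, and exchanging $j$ for $l$. This proves the first hypothesis.

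Every piece is a small agent, an edge between small agents, or a star with a large center $i$ and a set $Q$ of at most $c_i$ leaves. The slack of such a star is
$$\sum_{j\in R_i\setminus Q}(w_{ij}-x_j)+\sum_{l\in Q\setminus R_i}(x_l-w_{il}).$$
If $|R_i|<c_i$, this is a sum of functions from items 3 and 4. Otherwise $|Q\setminus R_i|\le|R_i\setminus Q|$, and pairing the terms gives functions from items 5 and 3. This proves the second hypothesis.

It follows that all members of $\mathcal F$ are nonnegative on the core. Conversely, their nonnegativity forces (1), hence $x(N)=w(M)$, and then makes every excess nonnegative. □

### 3.2 The balancing step

A *potential* $p$ on a digraph gives an arc $(u,v)$ of length $\gamma$ the reduced length $\gamma+p(u)-p(v)$. The potential is *minimum-balancing* if, for every nonempty proper set of nodes, the least reduced length of an entering arc equals that of a leaving arc. We use the following result.

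**Theorem 3.2** (Schneider and Schneider [17]; Young, Tarjan and Orlin [19]). *A strongly connected digraph with real arc lengths has a minimum-balancing potential, unique up to an additive constant. For $a$ nodes and $b$ arcs, it can be computed with $O(ab+a^2\log a)$ operations.*

Parallel arcs cause no difficulty, since only a shortest one affects the definition.

**Proof of Theorem 2.3.** We use the standard doubling of variables for two-variable inequalities. Form a digraph $D$ with a node $0$ and two nodes $j^+,j^-$ for every small agent $j$. With $\sigma,\tau$ denoting signs, add arcs as follows.

* A function $\gamma+\sigma x_j+\tau x_l$ in $\mathcal F$ gives arcs $j^\sigma\to l^{-\tau}$ and $l^\tau\to j^{-\sigma}$, both of length $\gamma$.
* A function $\gamma+\sigma x_j$ gives arcs $j^\sigma\to0$ and $0\to j^{-\sigma}$, both of length $\gamma$.

An outcome $y$ defines a potential by $p_y(0)=0$ and $p_y(j^\pm)=\pm y_j$. Under $p_y$, both arcs of a function $f$ have reduced length $f(y)$.

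Let $v\mapsto\bar v$ exchange $j^+$ with $j^-$ and fix $0$. The map $(u,v)\mapsto(\bar v,\bar u)$ permutes the arcs and preserves their lengths. Every $j^+$ has an arc to $0$. Every $j^-$ has an arc to $0$ or to some $l^+$, by item 1, 2 or 3. By the symmetry, $0$ also reaches every node, so $D$ is strongly connected.

Compute the minimum-balancing potential $p$ with $p(0)=0$. By the same symmetry, $v\mapsto-p(\bar v)$ is minimum-balancing too, and uniqueness shows that it equals $p$. Thus $p=p_x$ for the outcome $x_j=p(j^+)$. We claim that $x$ is the nucleolus.

Let $(u,v)$ be an arc of a function $f$. Let $U$ be the set of nodes reachable from $v$ along arcs of reduced length at most $f(x)$. If $u\notin U$, then $(u,v)$ enters $U$, so some arc of reduced length at most $f(x)$ leaves $U$. This is impossible. Hence $(u,v)$ lies on a directed cycle $C$ all of whose reduced lengths are at most $f(x)$.

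The total reduced length of $C$ does not depend on the potential. Evaluating it at a core point shows that it is nonnegative, so $f(x)\ge0$. As $f$ was arbitrary, $x$ is in the core by Lemma 3.1.

If a core point $y$ has $f(y)>f(x)$, then another arc of $C$ must become shorter under $p_y$. Its function $g$ satisfies $g(y)<g(x)\le f(x)$. So $x$ is fair for $\mathcal F$, and Lemma 2.1 proves the claim.

Theorem 3.2 gives the running time. Every contract uses a small agent, so there are at most $n$ contracts. In a bipartite graph, successive shortest augmenting paths therefore find $M$ in $O(n(m+n\log n))$ operations. For unit capacities in a general graph, Gabow's algorithm [6] has the same bound. □

## 4 Finding the Nucleolus in General Bipartite Games

We now allow contracts between large agents. Instead of listing the relevant coalitions, we fix their large members and choose their small members by a flow computation.

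### 4.1 LP formulation

We follow the scheme of Maschler, Peleg and Shapley [15], restricted to the core. Let $A_0$ be the affine hull of the core. Given an affine space $A_r$ that is not a point, call $S$ *free* if $x(S)$ is not constant on $A_r$, and solve
$$
\begin{array}{ll}
\text{maximize}&t\\
\text{subject to}&x\in A_r,\quad x\text{ in the core},\\
&x(S)\ge\nu(S)+t\quad\text{for every free }S.
\end{array}\tag{LP$_r$}
$$
Let $t_r$ be the optimum, and let $A_{r+1}$ be the affine hull of the optimal outcomes.

If the nucleolus lies in $A_r$, then it is optimal for (LP$_r$), because coalitions that are not free have constant excess on $A_r$. Some free coalition has excess $t_r$ at all optimal outcomes, since otherwise an average of optimal outcomes would do better. So the dimension drops in every round, and after at most $n$ rounds only the nucleolus remains.

All numbers have polynomial length. Indeed, $A_{r+1}$ is described by the constraints that hold with equality at all optimal solutions of the rounds so far, together with the equations of $A_0$. These have the forms $x(S)=\nu(S)$ and $x(S)=\nu(S)+t_j$. Viewed as a system in $x,t_0,\dots,t_r$, they have coefficients $0,\pm1$ and determine each $t_j$ uniquely. Cramer's rule then bounds the lengths.

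For rational polyhedra with inequalities of polynomial length, a separation oracle permits linear optimization and the computation of affine hulls in oracle-polynomial time [7, Chapter 6]. A coalition $S$ is free exactly when $a(S)\ne0$ for some vector $a$ in a basis of the direction space of $A_r$. It therefore suffices to perform two tasks for a given $x$ with $x(N)=\nu(N)$.

* **(A)** Find a coalition of negative excess, or report that $x$ is in the core.
* **(B)** Given $x$ in the core and $a\in\mathbb Q^N$, minimize $\epsilon(S,x)$ subject to $a(S)\ne0$.

Both are NP optimization problems over pairs $(S,F)$. Hence the nucleolus of any bipartite game is computable in $\mathrm{FP}^{\mathrm{NP}}$.

### 4.2 Solving the LP

The following lemma is a standard kind of result on non-zero labels; compare [9]. Its proof uses shortest paths in the manner of Horton [10].

**Lemma 4.1.** *Given a capacitated bipartite graph, rational edge costs, rational edge labels $\lambda$, and a rational $\alpha$, one can find in polynomial time a cheapest feasible edge set $F$ with $\lambda(F)\ne\alpha$, or report that none exists.*

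**Proof.** Direct the edges from $V_1$ to $V_2$. Add a hub, with $\min(c_i,n)$ parallel arcs to each $i\in V_1$ and from each $i\in V_2$. The new arcs have cost and label zero, and all arcs have capacity one. Integral circulations now represent the feasible edge sets.

Compute a cheapest one, $F_0$. If $\lambda(F_0)\ne\alpha$, return it. Otherwise consider the residual digraph, where reversing an arc negates its cost and label. It has no negative cycle. Every integral circulation differs from $F_0$ by arc-disjoint residual cycles, and if its label is not $\alpha$, one of these cycles has a non-zero label. So it suffices to find a cheapest residual cycle with a non-zero label and augment along it.

Fix a shortest path $P(u,v)$ whenever $v$ is reachable from $u$, with $P(v,v)$ empty. For nodes $v,u$ and an arc $e=(u,u')$, consider the closed walks
$$W(v,u)=P(v,u)+P(u,v),\qquad W(v,e)=P(v,u)+e+P(u',v),$$
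whenever they exist. Let $C$ be a cycle with a non-zero label and let $v$ lie on $C$. The walks with $u$ or $e$ on $C$ cost no more than $C$, and
$$\sum_{e\in E(C)}\lambda(W(v,e))-\sum_{u\in V(C)}\lambda(W(v,u))=\lambda(C)\ne0.$$
Thus one of them has a non-zero label.

Take the cheapest of all these polynomially many walks that has a non-zero label, and split it into simple cycles. All of the cycles have nonnegative cost, and one has a non-zero label. That cycle is optimal. □

**Proof of Theorem 2.2.** If a coalition has negative excess, then one of its pieces has negative slack. If $x$ is in the core and $a(S)\ne0$, then some piece of $S$ has a non-zero label and slack at most $\epsilon(S,x)$. Since slack is at least excess, we may solve (A) and (B) by minimizing slack over any family of pairs $(S,F)$ that contains all pieces.

A piece without large agents is a single agent or a single edge, and we list these. In any other piece, the small agents are leaves. Its set $T$ of large agents is therefore linked and belongs to $\mathcal T$.

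Fix $T\in\mathcal T$. Let $G_T$ consist of the edges within $T$ and the edges from $T$ to small agents. For a feasible $F$ in $G_T$, let $S_F$ be $T$ together with the small agents covered by $F$. Every piece with large agents $T$ has the form $(S_F,F)$.

Give an edge $e$ with a small end $j$ the cost $x_j-w_e$ and the label $a_j$. Give an edge within $T$ the cost $-w_e$ and the label $0$. Each small agent is covered at most once, so
$$x(S_F)-w(F)=x(T)+\mathrm{cost}(F),\qquad a(S_F)=a(T)+\lambda(F).$$
For this $T$, task (A) is a minimum-cost flow problem, and task (B) is Lemma 4.1 with $\alpha=-a(T)$. Trying every $T\in\mathcal T$ gives the stated time.

For the last assertion, let $\mathcal T$ list the nonempty subsets of each component of the graph induced by the large agents. There are at most $n2^k$ of them. □

## 5 Capacities Two and Three

We first encode satisfiability as a problem about saturated subgraphs. We then build a game in which one agent's payoff in the nucleolus reveals the cost of the cheapest such subgraph.

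### 5.1 Saturated subgraphs

Let $H$ be a graph with capacities. A *solution* of $H$ is a nonempty edge set in which every vertex $v$ has degree $0$ or $c_v$. Its *size* is the number of vertices it covers.

**Lemma 5.1.** *Let $\varphi$ be a satisfiable CNF formula with nonnegative costs for setting its variables to true. In polynomial time one can construct a bipartite graph $H$ with nonnegative edge costs, a vertex $\rho$, and an integer $s$ such that:*

1. *$H$ has $O(|\varphi|)$ vertices and degrees at most five, and its capacities are at most three on one side and equal to two on the other;*
2. *every solution of $H$ covers $\rho$ and has size $s$;*
3. *the least cost of a solution equals the least cost of a satisfying assignment of $\varphi$.*

*The cost of each variable is placed on one edge, and all other edges have cost zero.*

**Proof.** Using auxiliary variables of cost zero, convert $\varphi$ to clauses of three literals. Replace each clause $\ell_1\vee\ell_2\vee\ell_3$ by the three constraints
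$$(\neg\ell_1,a,b),\qquad(\ell_2,b,c),\qquad(\neg\ell_3,c,d),$$
where $a,b,c,d$ are new variables of cost zero and each constraint requires exactly one true entry. These can be satisfied exactly when the clause is true.

A *wire* is a path in which each vertex has at most one further, outgoing edge, and has capacity equal to its degree. A solution uses either all edges touching a wire or none of them.

Create a vertex of capacity three for every variable and every constraint. Create a control wire with two outgoing edges to each of these vertices, and let $\rho$ be a vertex of this wire. For every literal create a wire with one outgoing edge to its variable and one to the constraint of each of its occurrences. Pad the two wires of each variable to the same length. Place the cost of a variable on the edge joining it to the wire of its positive literal.

Suppose the control wire is unused. Each variable vertex then has only two available edges, so it has degree zero. All literal wires are then unused, and the edge set is empty.

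Thus every solution uses the control wire. It then uses exactly one literal wire at each variable, and exactly one literal edge at each constraint. Solutions therefore correspond to the assignments satisfying all constraints. All solutions have the same number of vertices and the same number of edges.

Finally, subdivide every edge by a vertex of capacity two, placing its cost on one half. This makes the graph bipartite and preserves all the stated properties. □

### 5.2 The game

Let $H$ be as in Lemma 5.1, with total edge cost less than one, and let $\mathrm{OPT}$ be the least cost of a solution. Give each edge $e$ of $H$ the weight $4-\mathrm{cost}(e)$.

To every vertex $v$ of $H$, of capacity $c=c_v$, attach the following chain. Write $v_0=v$. Add agents $v_1,v_2,v_3$ and $q_0,q_1,q_2$ of capacity $c$ on the side of $v$. For $i=0,1,2$, add a set $P_i$ of $c$ agents of capacity two on the opposite side, with the following edges.

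* *Block edges* join each agent of $P_i$ to $v_i$ and to $q_i$. They have weight $4$.
* *Link edges* join each agent of $P_i$ to $v_{i+1}$. They have weight $4-1/c$ if $i<2$, and $2-1/c$ if $i=2$.

We call $P_i\cup\{v_i,q_i\}$ a *block* and $v_3$ an *end*. The blocks and ends partition the agents. The game is bipartite, has the capacities required in Theorem 2.4, and has degrees at most eight.

**Lemma 5.2.** *The nucleolus pays $\rho$ exactly*
$$2c_\rho+\frac{3(1-\mathrm{OPT})}{3s+1}.$$

**Proof.** Put $\delta=(1-\mathrm{OPT})/(3s+1)$ and $t=1-\delta$. Then $0<\delta\le1/4$ and $t=\mathrm{OPT}+3s\delta$.

*A reference outcome.* In a chain of capacity $c$, define prices for $i=0,1,2$ by
$$u(v_i)=u(q_i)=2+\frac{(3-i)\delta}{c},\qquad u(p)=2-\frac{(3-i)\delta}{c}\quad(p\in P_i),$$
and put $u(v_3)=0$. Every agent other than an end has price greater than one. Define $x_j=c_ju(j)$ for every agent $j$, and $\sigma(jl)=u(j)+u(l)-w_{jl}$ for every edge. Then:

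* a block edge has $\sigma=0$;
* a link edge in a chain of capacity $c$ has $\sigma=t/c$;
* an edge $e=vv'$ of $H$ has $\sigma=\mathrm{cost}(e)+3\delta/c_v+3\delta/c_{v'}$.

For every feasible $F$ within a coalition $S$,
$$x(S)-w(F)=\sum_{e\in F}\sigma(e)+\sum_{j\in S}u(j)\bigl(c_j-\deg_F(j)\bigr).\tag{2}$$
All terms are nonnegative. They all vanish when $S=N$ and $F$ is the set of block edges. Hence the block edges are an optimal set of contracts, and $x$ is in the core.

Call a coalition *null* if it is a union of blocks and ends. Null coalitions have excess zero throughout the core.

*Every other coalition has excess at least $t$ at $x$.* Suppose that (2) is less than $t$ for some $(S,F)$. Then every member of $S$ other than an end is saturated by $F$. Fix a chain of capacity $c$. Let $b_i$ count the edges of $F$ between $v_i$ and $P_i$, and let $r_i$ count those between $v_{i+1}$ and $P_i$.

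If $q_i\in S$, then $b_i+r_i=c$. If $q_i\notin S$, then $b_i=r_i$. For $i=1,2$ we also have $r_{i-1}+b_i\in\{0,c\}$. Consequently the six numbers $b_0,r_0,b_1,r_1,b_2,r_2$ either all lie in $\{0,c\}$ or all lie strictly between $0$ and $c$.

In the second case, $F$ has at least three link edges in the chain, and they contribute at least $3t/c\ge t$ to (2). In the first case, any $r_i=c$ contributes $t$. So $F$ has no link edges, and $b_0\in\{0,c\}$ in every chain.

It follows that the edges of $H$ in $F$, if there are any, form a solution. A solution contributes its cost plus $3s\delta$ to (2), which is at least $t$. Hence $F$ contains only block edges. Saturation now forces $S$ to be null.

*Comparison with the nucleolus.* Let $y$ be the nucleolus and put $\Delta=y-x$. Null coalitions have excess zero at both outcomes. Lexicographic optimality therefore gives every other coalition excess at least $t$ at $y$. Also, $\Delta$ sums to zero on each block and vanishes on each end.

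Consider the coalition $P_i\cup\{q_i,v_{i+1}\}$, with the contracts joining $P_i$ to $q_i$ and to $v_{i+1}$. It is not null. Its slack is $t$ at $x$, and $t+\Delta(v_{i+1})-\Delta(v_i)$ at $y$. Since slack is at least excess,
$$\Delta(v_0)\le\Delta(v_1)\le\Delta(v_2)\le\Delta(v_3)=0.$$
So $\Delta\le0$ on all vertices of $H$.

Now let $Y$ be the vertex set of a cheapest solution, with that solution as its contracts. This coalition is not null. Its slack is $t$ at $x$ and $t+\Delta(Y)$ at $y$, so $\Delta(Y)\ge0$. Thus $\Delta$ vanishes on $Y$. Since $\rho\in Y$, we obtain $y_\rho=x_\rho=2c_\rho+3\delta$. □

**Proof of Theorem 2.4.** Given a CNF formula on $z_1,\dots,z_h$, add a new variable $z_0$ to every clause. The resulting formula is satisfiable. Give $z_0$ cost $1/2$ and the other variables cost zero. Then $\mathrm{OPT}=0$ exactly when the original formula is satisfiable, and Lemma 5.2 recovers $\mathrm{OPT}$ from the nucleolus. Multiplying all weights by six makes them integers at most $24$ and multiplies the nucleolus by six. This proves part 1.

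The number of agents is linear in the length of the formula. Under ETH, the sparsification lemma [11] rules out deciding 3-SAT in time $2^{o(\text{number of clauses})}$. This proves part 2.

For part 3, give $z_i$ cost $2^{-i-1}$ for $0\le i\le h$. The total cost is less than one. The binary digits of $\mathrm{OPT}$ tell whether the original formula is satisfiable and, if so, give its lexicographically first satisfying assignment. Up to negating the variables, this is the problem that Krentel [14] proved $\mathrm{FP}^{\mathrm{NP}}$-complete under metric reductions. Membership in $\mathrm{FP}^{\mathrm{NP}}$ was shown in Section 4.1; for bounds of this kind on other compactly represented games, see [8]. □

## 6 The Remaining Case

For bipartite games whose two sides have capacity bounds $p\le q$, the situation is as follows.

| Capacity bounds | Computing the nucleolus |
|---|---|
| $p=1$, any $q$ | $O(n^3)$ operations |
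| $p\ge2$, $q\ge3$ | $\mathrm{FP}^{\mathrm{NP}}$-complete |
| $p=q=2$ | open |

A full dichotomy requires the last row, and we have not settled it. Theorem 2.2 solves the instances whose linked sets can be listed in polynomial time. By [5], a polynomial algorithm for the shortest non-zero cycle problem in undirected conservative graphs would solve all of them.
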